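\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\into}{\int_{\O}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of the variational characterization\\
of American prices in the Heston model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Lamberton and Terenzi proved that the price of an American option in the Heston
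model is the unique solution of a degenerate parabolic variational inequality in
weighted Sobolev spaces. We give a short proof of this result, under weaker
assumptions and, as in their work, without the Feller condition. We allow exercise
only at the jumps of a point process with intensity $\lambda(1+Y)$, where $Y$ is the
variance. This one choice both penalizes the constraint and makes the bilinear form
coercive. As $\lambda\to\infty$, the resulting prices converge weakly to the solution
of the inequality and pointwise to the American price. No estimate of the transition
density and no $L^p$ regularity theory are needed.
\end{abstract}

\section{Introduction}

In the model of Heston \cite{H}, the variance of the asset follows a square-root
diffusion. European options can then be priced by Fourier inversion, whereas American
options are usually priced by discretizing an obstacle problem. To justify this
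practice one has to show that the obstacle problem is well posed and that its
solution is the value of the optimal stopping problem.

For uniformly elliptic models this goes back to Bensoussan and Lions \cite{BL} and
to Jaillet, Lamberton and Lapeyre \cite{JLL}. Their results do not cover the Heston
generator. Its coefficients are unbounded, and it degenerates at zero variance, a
level which the process reaches when the Feller condition fails. Daskalopoulos and
Feehan \cite{DF} introduced weighted Sobolev spaces suited to this operator and solved
the stationary obstacle problem. Feehan and Pop \cite{FP} obtained stochastic
representations of sufficiently regular solutions. Barbu and Marinelli \cite{BM}
treated other degenerate diffusions by means of excessive measures.

The finite horizon problem, for a class of payoffs containing the put and the call,
was settled by Lamberton and Terenzi \cite[Theorems 2.3 and 2.4]{LT}; see also
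\cite{T}. We know of no other proof of their result. The recent papers \cite{NC,JKO}
deal with different questions, namely viscosity solutions, the regularity of the put
price and its exercise boundary.

The proof in \cite{LT} has two parts. The solution is first built by a succession of
limits: a Galerkin scheme, a truncation of the coefficients, a regularization of the
data, a penalization, and an iteration that removes a coercivity correction. It is
then identified with the price. This second part uses a bound on the density of the
variance, negative moments of the integrated variance, an $L^p$--$L^\infty_{loc}$
estimate for the semigroup, an $L^p$ estimate of the penalty, and a smoothing of the
payoff.

Our purpose is to obtain both theorems from a single family of functions $u_\lambda$,
the prices of the option when exercise is restricted to the jumps of a point process
with intensity $\lambda(1+Y)$. Three observations make this work.
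\begin{enumerate}[(i)]
\item With this intensity, the penalty term is also the coercivity correction, and
$u_\lambda$ is obtained by iterating one linear operator.
\item One weighted energy inequality suffices. The weight $1+y$ gives the regularity
of $u_\lambda$, and a time-dependent weight gives uniqueness.
\item The function $u_\lambda$ is defined at every point by an expectation, and it
converges to the price at every point. So the link with the equation is only needed
almost everywhere, and there it follows from the injectivity of the Fourier
transform.
\end{enumerate}
None of the five tools listed above for the second part is used. Besides standard
stochastic calculus and Sobolev space theory, we rely on the well-posedness of the
square-root equation, on Lions' theorem for linear coercive equations, and on the
existence of the Snell envelope. No result of \cite{LT} or \cite{DF} is assumed.

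Several ingredients are borrowed. The spaces, the integration by parts formula and the
correction $\lambda(1+y)$ come from \cite{DF}. From \cite{LT} we take the formulation
of the problem, the test functions of Proposition \ref{prop:bounds}, the idea of
comparing the equation and the process on complex exponentials, and the estimate
\eqref{flow}. Stopping at Poisson times is due to Dupuis and Wang \cite{DW}. Its
relation with penalization is developed by Liang \cite{Li}, the monotone iteration by
Lange, Ralph and St{\o}re \cite{LRS}, and state-dependent intensities by Hobson
\cite{Ho}. The high-intensity limit is studied in general in \cite{P}, and we claim no
novelty for Proposition \ref{prop:limit}. Time-dependent weights are a classical
device for parabolic uniqueness; see Aronson \cite{Ar}.

Section 2 fixes the notation and states the two theorems. Section 3 solves the
variational inequality, and Section 4 identifies its solution with the price.

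\tableofcontents

\section{Notation and main results}

\subsection{The model}

Fix $T,\kappa,\theta,\sigma>0$ and $\rho\in(-1,1)$. Let $(B,W)$ be a Brownian motion
with $d\langle B,W\rangle_s=\rho\,ds$, relative to a filtration $(\F_s)$ satisfying
the usual conditions. As in \cite{LT}, we subtract a linear function of time from the
log-price, so that the state process $Z=(X,Y)$ solves
\begin{equation}\label{sde}
dX_s=\Big(\frac{\rho\kappa\theta}{\sigma}-\frac{Y_s}{2}\Big)ds+\sqrt{Y_s}\,dB_s,
\qquad
dY_s=\kappa(\theta-Y_s)\,ds+\sigma\sqrt{Y_s}\,dW_s .
\end{equation}
Let $\O=\R\times(0,\infty)$. For each starting point $z=(x,y)\in\bar\O$, the system
has a pathwise unique strong solution with values in $\bar\O$. It is a
time-homogeneous Markov process, and $Y$ is nondecreasing in $y$
\cite[Chapter IX]{RY}. We write $\E_{t,z}$ when $Z_t=z$. The generator is
\[
\L=\frac y2\big(\partial_{xx}+2\rho\sigma\partial_{xy}+\sigma^2\partial_{yy}\big)
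+\Big(\frac{\rho\kappa\theta}{\sigma}-\frac y2\Big)\partial_x
+\kappa(\theta-y)\partial_y .
\]
The discount factor and the shift of the log-price are absorbed in a time-dependent
payoff $\psi\ge0$. The discounted price is then
\begin{equation}\label{price}
u^*(t,z)=\sup_{\tau\in\T_{t,T}}\E_{t,z}\big[\psi(\tau,Z_\tau)\big],
\end{equation}
where $\T_{t,T}$ is the set of $[t,T]$-valued stopping times.

\subsection{Weighted spaces and the bilinear form}

Let $\gamma,\mu>0$ and $\beta=2\kappa\theta/\sigma^2$. We equip $\O$ with the finite
measure
\[
\m(dz)=m(z)\,dz,\qquad m(z)=y^{\beta-1}e^{-\gamma|x|-\mu y},
\]
and we set $H=L^2(\O,\m)$, with scalar product $(\cdot,\cdot)_H$. The Hilbert spaces
$V$, $V_1$ and $H^2$ consist of the functions for which the following norms are
finite, derivatives being taken in the weak sense:
\begin{align*}
\|u\|_V^2&=\into\big(y|\nabla u|^2+(1+y)u^2\big)\,d\m,\\
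\|u\|_{V_1}^2&=\into\big(y|\nabla u|^2+(1+y)u^2\big)(1+y)\,d\m,\\
\|u\|_{H^2}^2&=\into\big(y^2|D^2u|^2+(1+y)^2|\nabla u|^2+(1+y)u^2\big)\,d\m .
\end{align*}
By the product rule, $u\in V_1$ if and only if $\sqrt{1+y}\,u\in V$, with equivalent
norms, and
\begin{equation}\label{incl}
V\subset(1+y)V_1\subset H,\qquad \|(1+y)u\|_H\le\|u\|_{V_1}.
\end{equation}
We abbreviate $L^2([0,T];E)$ to $L^2(E)$. The bilinear form of \cite{DF,LT} is
\[
a(u,v)=\into y\big(A\nabla u\cdot\nabla v+(b\cdot\nabla u)\,v\big)\,d\m,
\]
where the matrix $A$ is positive definite and the vector field $b$ is bounded:
\[
A=\frac12\begin{pmatrix}1&\rho\sigma\\ \rho\sigma&\sigma^2\end{pmatrix},
\qquad
b=\begin{pmatrix}1/2\\ \kappa\end{pmatrix}
-A\begin{pmatrix}\gamma\operatorname{sgn}x\\ \mu\end{pmatrix}.
\]

\subsection{Variational characterization of the price}

We use the following conditions on the obstacle and on a function dominating it.

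\medskip\noindent\textbf{Assumption $\mathcal H^1$.}
$\psi\in C([0,T];H)$, $\sqrt{1+y}\,\psi\in L^2(V)$, $\psi(T)\in V$, and
$|\partial_t\psi|\le\Psi$ for some $\Psi\in L^2(V)$.

\medskip\noindent\textbf{Assumption $\mathcal H^2$.}
$\Phi\in L^2(H^2)$, $(1+y)\Phi\in L^2(H)$, and $\partial_t\Phi+\L\Phi\le0$ in the
sense of distributions on $(0,T)\times\O$.

\medskip
The first assumption is that of \cite{LT}. The second is weaker than its counterpart
there, which also requires $(1+y)^{3/2}\Phi\in L^2(H)$ and an integrability condition
with a smaller value of $\mu$.

\begin{theorem}\label{thm:VI}
Let $\psi$ satisfy $\mathcal H^1$, and let $0\le\psi\le\Phi$ with $\Phi$ satisfying
$\mathcal H^2$. There is exactly one $u\in C([0,T];H)\cap L^2(V)$ with
$\partial_tu\in L^2(H)$ such that
\begin{equation}\label{VI}
\begin{cases}
-(\partial_tu,v-u)_H+a(u,v-u)\ge0\ \text{ a.e. in }[0,T],
&\text{for all }v\in L^2(V),\ v\ge\psi,\\
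u\ge\psi\ \text{ a.e.},\qquad u(T)=\psi(T).
\end{cases}
\end{equation}
This solution satisfies $0\le u\le\Phi$.
\end{theorem}

The bound $u\le\Phi$ is thus a conclusion, and it is not needed for uniqueness. The
second theorem identifies $u$.

\begin{theorem}\label{thm:id}
In the setting of Theorem \ref{thm:VI}, suppose that $\psi$ is continuous on
$[0,T]\times\bar\O$. Then $u=u^*$ a.e. If in addition
\begin{equation}\label{growth}
\psi(t,x,y)\le C(e^x+e^{Ly})\qquad\text{for some }C>0\text{ and }
L\in[0,2\kappa/\sigma^2),
\end{equation}
then $u^*$ is continuous on $[0,T]\times\bar\O$, and $u(t)=u^*(t,\cdot)$ in $H$ for
every $t$. In other words, $u$ has a continuous version, and this version is $u^*$.
\end{theorem}

\begin{remark}\normalfont
Assumption $\mathcal H^*$ of \cite{LT}, which holds for puts and calls, requires that
$\psi$ be continuous and nonnegative, that it satisfy \eqref{growth}, and that
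$|\partial_t\psi|+|\partial_x\psi|+|\partial_y\psi|\le Ce^{c_1|x|+c_2y}$ for some
constants $c_1,c_2$. If $\gamma>2(1\vee c_1)$ and $\mu>2(L\vee c_2)$, such a payoff
satisfies the hypotheses of Theorem \ref{thm:VI} with
\[
\Psi=Ce^{c_1|x|+c_2y},\qquad
\Phi=C'\big(e^{x-\rho\kappa\theta t/\sigma}+e^{L(y-\kappa\theta t)}\big)
\]
and $C'$ large. Indeed, $\L e^x=\frac{\rho\kappa\theta}{\sigma}e^x$ and
$\L e^{Ly}\le\kappa\theta Le^{Ly}$. Theorem \ref{thm:id} applies to this choice of
$\gamma,\mu,\Phi$ and to any other for which Theorem \ref{thm:VI} applies. The two
theorems above therefore contain Theorems 2.3 and 2.4 of \cite{LT}.
\end{remark}

\section{Existence and uniqueness for the variational inequality}

The hypotheses of Theorem \ref{thm:VI} are in force throughout this section.

\subsection{Integration by parts and a weighted energy estimate}

\begin{lemma}\label{lem:ibp}
For $u\in H^2$ and $v\in V$, we have $(\L u,v)_H=-a(u,v)$.
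\end{lemma}

\begin{proof}
We have $\nabla(ym)=m\,(-\gamma y\operatorname{sgn}x,\ \beta-\mu y)$, and $A$ maps
$(0,\beta)$ to $(\rho\kappa\theta/\sigma,\kappa\theta)$. Hence
\[
m\,\L u=\operatorname{div}(ymA\nabla u)-ym\,b\cdot\nabla u .
\]
This proves the formula when $v$ has compact support in $\O$. In general, apply it to
$\chi_nv$, where $\chi_n(z)=\chi(x/n)\chi((\log y)/n)$, $\chi\in C_c^\infty(\R)$ and
$\chi(0)=1$. Since $y|\nabla\chi_n|\le C(1+y)/n$, the term containing $\nabla\chi_n$
is at most $Cn^{-1}\|u\|_{H^2}\|v\|_H$. The other terms converge by dominated
convergence.
\end{proof}

Call a positive $C^1$ function $\varphi(y)$ a \emph{weight} if $|\varphi'|\le\varphi$,
and put
\[
\|v\|_\varphi^2=\into\big(y|\nabla v|^2+(1+y)v^2\big)\varphi\,d\m .
\]
The weights $1$ and $1+y$ give the norms of $V$ and $V_1$.

\begin{lemma}\label{lem:energy}
There are constants $C,\alpha,K>0$ such that, for every weight $\varphi$ and all
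$u,v$ with $\|u\|_\varphi,\|v\|_\varphi<\infty$,
\[
|a(u,\varphi v)|\le C\|u\|_\varphi\|v\|_\varphi,\qquad
a(v,\varphi v)\ge\into y\big(\alpha|\nabla v|^2-Kv^2\big)\varphi\,d\m .
\]
\end{lemma}

\begin{proof}
The vector field $b_\varphi=b+A\nabla\varphi/\varphi$ is bounded by a constant $M$
that does not depend on $\varphi$, and
\[
a(u,\varphi v)=\into y\big(A\nabla u\cdot\nabla v
+(b_\varphi\cdot\nabla u)\,v\big)\varphi\,d\m .
\]
The first bound follows from the Cauchy--Schwarz inequality. For the second, let
$2\alpha$ be the smallest eigenvalue of $A$, and use
$M|\nabla v||v|\le\alpha|\nabla v|^2+Kv^2$ with $K=M^2/(4\alpha)$.
\end{proof}

Set $a_\lambda(u,v)=a(u,v)+\lambda\into(1+y)uv\,d\m$ and $\lambda_0=K+\alpha$. In the
rest of this section $\lambda\ge\lambda_0$, so that
\begin{equation}\label{coercive}
a_\lambda(v,\varphi v)\ge\alpha\|v\|_\varphi^2 .
\end{equation}
We shall also use, for $u\in V_1$ and $v\in V$, the decomposition
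\begin{equation}\label{split}
a(u,v)=\bar a(u,v)+(Nu,v)_H,
\end{equation}
where
\[
\bar a(u,v)=\into\big(yA\nabla u\cdot\nabla v+(1+y)uv\big)\,d\m,\qquad
Nu=y\,b\cdot\nabla u-(1+y)u .
\]
The form $\bar a$ is symmetric, continuous and coercive on $V$. The operator $N$ is
bounded from $V_1$ to $H$, which is the reason for introducing $V_1$.

\subsection{The linear equation and its probabilistic solution}

We recall the classical theorem of J.-L.~Lions, written backward in time. See
\cite[Chapter XVIII]{DL} for (a) and (b), and \cite[Th\'eor\`eme 3.6]{Br} for (c).

\begin{theorem}\label{thm:lions}
Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be separable Hilbert spaces with
continuous dense inclusions, and let $q$ be a continuous coercive bilinear form on
$\mathcal V$. Let
$\mathcal W=\{u\in L^2(\mathcal V):\partial_tu\in L^2(\mathcal V')\}$.
\begin{enumerate}[\upshape(a)]
\item $\mathcal W\subset C([0,T];\mathcal H)$. For $u,p\in\mathcal W$, the function
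$(u,p)_{\mathcal H}$ is absolutely continuous, with derivative
$\langle\partial_tu,p\rangle+\langle\partial_tp,u\rangle$.
\item For $f\in L^2(\mathcal V')$ and $g\in\mathcal H$, there is a unique
$u\in\mathcal W$ such that $u(T)=g$ and, for a.e.\ $t$,
$-\langle\partial_tu,v\rangle+q(u,v)=\langle f,v\rangle$ for all $v\in\mathcal V$.
\item If $q$ is symmetric, $f\in L^2(\mathcal H)$ and $g\in\mathcal V$, then
$\partial_tu\in L^2(\mathcal H)$ and
\[
\int_0^T(\partial_tu+f,\partial_tu)_{\mathcal H}\,dt\le\tfrac12\,q(g,g).
\]
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:linear}
For $f\in L^2(H)$ and $g\in V$, there is $u\in L^2(V_1)$ with $\partial_tu\in L^2(H)$
and $u(T)=g$ such that, for a.e.\ $t$,
\begin{equation}\label{linear}
-(\partial_tu,v)_H+a_\lambda(u,v)=(f,v)_H\qquad\text{for all }v\in(1+y)V_1 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:lions}(b) with $\mathcal V=V_1$ and
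$\mathcal H=L^2(\O,(1+y)\m)$, a space that contains $g$. Take the form
$q(u,w)=a_\lambda(u,(1+y)w)$ and the source $w\mapsto(f,(1+y)w)_H$. These are
admissible by Lemma \ref{lem:energy}, \eqref{coercive} and \eqref{incl}. We obtain
$u\in L^2(V_1)$ with $u(T)=g$ and
\[
-\tfrac{d}{dt}(u,v)_H+a_\lambda(u,v)=(f,v)_H,\qquad v\in(1+y)V_1 .
\]
In particular this holds for $v\in V$. By \eqref{split}, $u$ is therefore the solution
associated with $V$, $H$, the symmetric form $\bar a$, and the source
$f-Nu-\lambda(1+y)u\in L^2(H)$. Part (c) gives $\partial_tu\in L^2(H)$, and
\eqref{linear} follows because $V_1$ is separable.
\end{proof}

When the process starts at time $t$, we write
\[
\Lambda_s=\lambda\int_t^s(1+Y_r)\,dr,\qquad t\le s\le T .
\]
The next lemma is our only link between the form and the process. It says that the
process killed at rate $\lambda(1+Y)$ has the law prescribed by the adjoint equation.

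\begin{lemma}\label{lem:dual}
Let $t\in[0,T)$ and let $D\subset\O$ be a Borel set. There is a nonnegative
$p\in C([t,T];H)\cap L^2([t,T];V)$ such that, for every $s\in[t,T]$:
\begin{enumerate}[\upshape(a)]
\item if $w\in L^2([t,s];V)$ has a time derivative $w'\in L^2([t,s];H)$, then
\begin{equation}\label{dual}
\int_Dw(t)\,d\m=(w(s),p(s))_H+\int_t^s\big(-(w',p)_H+a_\lambda(w,p)\big)\,dr;
\end{equation}
\item if $h\ge0$ is a Borel function on $\bar\O$, then
$\displaystyle\int_D\E_{t,z}\big[e^{-\Lambda_s}h(Z_s)\big]\,\m(dz)
=\into h\,p(s)\,d\m$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:lions}(b) with time reversed, there is a solution $p$ of
\[
\langle p',v\rangle+a_\lambda(v,p)=0\quad(v\in V),\qquad p(t)=\mathbf 1_D .
\]
The product rule of Theorem \ref{thm:lions}(a) gives \eqref{dual}.

To prove (b), fix $\xi,\omega\in\R$. The function
$F(r,z)=\exp(i\xi x+\eta(r)y+\eta_0(r))$ solves $\partial_rF=\L F-\lambda(1+y)F$ with
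$F(0,z)=e^{i\xi x+i\omega y}$, provided that $\eta(0)=i\omega$, $\eta_0(0)=0$ and
\[
\eta'=\frac{\sigma^2}{2}\eta^2+(i\rho\sigma\xi-\kappa)\eta-\frac{\xi^2+i\xi}{2}-\lambda,
\qquad
\eta_0'=\kappa\theta\eta+\frac{i\rho\kappa\theta\xi}{\sigma}-\lambda .
\]
Whenever $\eta=ic$ with $c$ real, we have
$\operatorname{Re}\eta'=-\frac12(\sigma^2c^2+2\rho\sigma\xi c+\xi^2)-\lambda<0$.
So $\operatorname{Re}\eta$ remains nonpositive. It follows that
\[
(|\eta|^2)'\le\sigma^2|\eta|^2\operatorname{Re}\eta+C(1+|\eta|^2)\le C(1+|\eta|^2),
\]
and $\eta$ exists for all $r\ge0$. Thus, for $r\le T$, the function $F$ and its space
derivatives are bounded, and $|\partial_rF|\le C(1+y)$.

Apply \eqref{dual} to the real and imaginary parts of $w(r)=F(s-r,\cdot)$. The time
integral vanishes by Lemma \ref{lem:ibp}. On the other hand, It\^o's formula shows
that $e^{-\Lambda_r}F(s-r,Z_r)$ is a bounded local martingale, hence a martingale.
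Therefore
\[
\into e^{i\xi x+i\omega y}p(s)\,d\m=\int_DF(s-t,z)\,\m(dz)
=\int_D\E_{t,z}\big[e^{-\Lambda_s}e^{i\xi X_s+i\omega Y_s}\big]\,\m(dz).
\]
The two sides of (b) thus define finite signed measures on $\R^2$ with the same
Fourier transform, so they are equal. In particular $p(s)\ge0$.
\end{proof}

We now fix a nonnegative Borel version of $\psi$ on $[0,T]\times\bar\O$ whose section
at time $T$ represents $\psi(T)$. If $\psi$ is continuous, we take $\psi$ itself. For
a Borel function $h:[0,T]\times\bar\O\to[0,\infty]$, define at every point
\begin{equation}\label{G}
G_\lambda h(t,z)=\E_{t,z}\Big[e^{-\Lambda_T}\psi(T,Z_T)
+\int_t^Th(s,Z_s)\,e^{-\Lambda_s}\,d\Lambda_s\Big].
\end{equation}

\begin{proposition}\label{prop:FK}
Suppose that $h\le\Phi$ a.e. Then $G_\lambda h$ is a version of the solution given by
Lemma \ref{lem:linear} for $f=\lambda(1+y)h$ and $g=\psi(T)$. Moreover,
$G_\lambda h\le\Phi$ a.e.
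\end{proposition}

\begin{proof}
Note that $f\in L^2(H)$ by $\mathcal H^2$, and let $u$ be the solution. Fix $t$ and
$D$. By Lemma \ref{lem:dual}(b) and Tonelli's theorem,
\begin{equation}\label{Gdual}
\int_DG_\lambda h(t,\cdot)\,d\m=(\psi(T),p(T))_H+\lambda\int_t^T((1+y)h,p)_H\,ds .
\end{equation}
By \eqref{dual} and \eqref{linear}, the right-hand side equals $\int_Du(t)\,d\m$. As
$D$ is arbitrary, the first claim follows.

Since $\partial_t\Phi$ need not be a function, we average in time. For
$0<\varepsilon<t\le s\le T$, let
$\Phi^\varepsilon(s)=\varepsilon^{-1}\int_{s-\varepsilon}^s\Phi(r)\,dr$, and define
$\psi^\varepsilon$ likewise. Then $\Phi^\varepsilon\in C([t,T];H^2)$, its time
derivative is in $L^2([t,T];H)$, and
$\partial_s\Phi^\varepsilon+\L\Phi^\varepsilon\le0$ a.e. Using \eqref{dual}, Lemma
\ref{lem:ibp} and $p\ge0$, we get
\[
\int_D\Phi^\varepsilon(t)\,d\m\ge(\psi^\varepsilon(T),p(T))_H
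+\lambda\int_t^T((1+y)\Phi^\varepsilon,p)_H\,ds .
\]
Let $t$ be a Lebesgue point of $\Phi:[0,T]\to H$, and let $\varepsilon\to0$. Then
$\psi^\varepsilon(T)\to\psi(T)$ in $H$ and $(1+y)\Phi^\varepsilon\to(1+y)\Phi$ in
$L^2([t,T];H)$. Comparing with \eqref{Gdual}, we find
$\int_D\Phi(t)\,d\m\ge\int_DG_\lambda h(t,\cdot)\,d\m$ for every $D$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:VI}}

\subsubsection{The penalized problem}

Define
\begin{equation}\label{iteration}
h_0=0,\qquad h_{k+1}=G_\lambda(h_k\vee\psi),\qquad u_\lambda=\lim_{k\to\infty}h_k .
\end{equation}
One can think of $h_k$ as the price of the option when early exercise is possible
only at the first $k$ jumps of a point process with intensity $\lambda(1+Y)$, and is
forced at the $k$-th; this interpretation will not be used. Since $G_\lambda$
preserves order, the sequence $(h_k)$ is nondecreasing. By monotone convergence,
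\begin{equation}\label{fixed}
u_\lambda=G_\lambda(u_\lambda\vee\psi)\qquad\text{at every point of }[0,T]\times\bar\O .
\end{equation}
By Proposition \ref{prop:FK} and induction, $h_k\le\Phi$ a.e., so that
$0\le u_\lambda\le\Phi$ a.e. We may then apply Proposition \ref{prop:FK} to
\eqref{fixed}. It shows that $u_\lambda\in L^2(V_1)$, $\partial_tu_\lambda\in L^2(H)$
and $u_\lambda(T)=\psi(T)$. Because
$u_\lambda\vee\psi-u_\lambda=(\psi-u_\lambda)_+$, equation \eqref{linear} becomes
\begin{equation}\label{pen}
-(\partial_tu_\lambda,v)_H+a(u_\lambda,v)=(\zeta_\lambda,v)_H,\quad v\in(1+y)V_1,
\qquad\zeta_\lambda:=\lambda(1+y)(\psi-u_\lambda)_+ .
\end{equation}
This is a penalized equation for the original form $a$. The correction term has been
absorbed in the penalty.

\begin{proposition}\label{prop:bounds}
There is a constant $C$ such that, for all $\lambda\ge\lambda_0$,
\[
\|u_\lambda\|_{L^2(V_1)}+\|\partial_tu_\lambda\|_{L^2(H)}
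+\lambda\int_0^T\!\!\into(\psi-u_\lambda)_+\,d\m\,dt\le C .
\]
\end{proposition}

\begin{proof}
We drop the index $\lambda$. Constants depend on $\psi,\Psi,\Phi$ but not on
$\lambda$. Let $w=u-\psi$, so that $w\in L^2(V_1)$, $\partial_tw\in L^2(H)$,
$w(T)=0$ and $|w|\le\Phi$. Put
\[
P=\|\partial_tu\|_{L^2(H)},\qquad Q=\|w\|_{L^2(V_1)} .
\]
Both are finite, and $\|u\|_{L^2(V_1)}\le C+Q$.

Take $v=(1+y)w$ in \eqref{pen}. Since $\zeta w\le0$, we get
$a(u,(1+y)w)\le\|\partial_tu\|_H\|(1+y)\Phi\|_H$. By \eqref{coercive} and Lemma
\ref{lem:energy},
\begin{align*}
\alpha\|w\|_{V_1}^2&\le a(u,(1+y)w)-a(\psi,(1+y)w)+\lambda_0\|(1+y)w\|_H^2\\
&\le\|\partial_tu\|_H\|(1+y)\Phi\|_H+C\|\psi\|_{V_1}\|w\|_{V_1}
+\lambda_0\|(1+y)\Phi\|_H^2 .
\end{align*}
Integrating in time gives $Q^2\le C(1+P+Q)$, hence
\begin{equation}\label{Q}
Q^2\le C(1+P).
\end{equation}

Next, by \eqref{split}, $u$ solves the linear equation with the symmetric form
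$\bar a$ and the source $\zeta-Nu\in L^2(H)$. Theorem \ref{thm:lions}(c) gives
\begin{equation}\label{P}
P^2\le\tfrac12\,\bar a(\psi(T),\psi(T))+C(1+Q)P-\int_0^T(\zeta,\partial_tu)_H\,dt .
\end{equation}
For a.e.\ $z$, the function $t\mapsto w(t,z)$ is absolutely continuous and vanishes
at $T$. As $\zeta=\lambda(1+y)(-w)_+$, we have
\[
\int_0^T\zeta\,\partial_tw\,dt=\frac\lambda2(1+y)\big((-w(0,z))_+\big)^2\ge0 .
\]
We combine this with $\zeta\ge0$ and $-\partial_t\psi\le\Psi$, and then use
\eqref{pen} with $v=\Psi(t)$:
\[
-\int_0^T(\zeta,\partial_tu)_H\,dt\le\int_0^T(\zeta,\Psi)_H\,dt
=\int_0^T\big(a(u,\Psi)-(\partial_tu,\Psi)_H\big)\,dt\le C(1+P+Q).
\]
Now \eqref{P} and \eqref{Q} yield $P^2\le C(1+P)(1+Q)\le C(1+P)^{3/2}$. So $P$ is
bounded, and so is $Q$. Finally, the constant function $1$ belongs to $V$, and
\eqref{pen} with $v=1$ gives $\int_0^T\!\into\zeta\,d\m\,dt\le C(1+P+Q)$.
\end{proof}

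\subsubsection{The variational inequality}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:VI}]
Let $u_1,u_2$ be two solutions, and let $w=u_1-u_2$. Suppose that $w(t_0)=0$, as is
the case for $t_0=T$, and set
\[
\varphi(t,y)=e^{-2K(t_0-t)_+y}\in(0,1].
\]
The functions $u_1-\varphi w$ and $u_2+\varphi w$ belong to $L^2(V)$. They dominate
$\psi$, being pointwise convex combinations of $u_1$ and $u_2$. Use them in
\eqref{VI} for $u_1$ and $u_2$ respectively, and add the two inequalities. This gives
$(\partial_tw,\varphi w)_H\ge a(w,\varphi w)$ for a.e.\ $t$.

On the interval $I=[0,t_0]\cap[t_0-\frac1{2K},t_0]$, the function $\varphi(t,\cdot)$
is a weight. By Lemma \ref{lem:energy}, for a.e.\ $t\in I$,
\[
\frac{d}{dt}\into\varphi w^2\,d\m
=2(\partial_tw,\varphi w)_H+2K\into y\varphi w^2\,d\m\ge0 .
\]
The function $t\mapsto\into\varphi w^2\,d\m$ is absolutely continuous by Fubini's
theorem, since $\partial_tw$ and $\sqrt y\,w$ are in $L^2(H)$. It is nonnegative and
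vanishes at $t_0$, so $w=0$ on $I$. Finitely many such intervals cover $[0,T]$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm:VI}]
By Proposition \ref{prop:bounds}, there is a sequence $\lambda_n\to\infty$ such that
$u_n:=u_{\lambda_n}\rightharpoonup u$ in $L^2(V_1)$ and
$\partial_tu_n\rightharpoonup\partial_tu$ in $L^2(H)$. In particular
$u\in C([0,T];H)$ and $u(T)=\psi(T)$. The sequence is also bounded in the ordinary
Sobolev space $W^{1,2}_{loc}((0,T)\times\O)$. By Rellich's theorem we may assume that
\begin{equation}\label{ae}
u_{\lambda_n}\to u\qquad\text{a.e. in }[0,T]\times\O .
\end{equation}
Hence $0\le u\le\Phi$, and $u_n\to u$ strongly in $L^2(H)$ by dominated convergence.
The last bound in Proposition \ref{prop:bounds} gives $u\ge\psi$.

Let $v\in L^2(V)$ with $v\ge\psi$. Wherever $\zeta_{\lambda_n}>0$ we have
$u_n<\psi\le v$, so $(\zeta_{\lambda_n},v-u_n)_H\ge0$. By \eqref{pen} and
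\eqref{split}, for every Borel set $I\subset[0,T]$,
\[
\int_I\big((Nu_n-\partial_tu_n,\,v-u_n)_H+\bar a(u_n,v)\big)\,dt
\ge\int_I\bar a(u_n,u_n)\,dt .
\]
The left-hand side converges, because $Nu_n-\partial_tu_n$ converges weakly and
$v-u_n$ strongly in $L^2(H)$. The right-hand side is weakly lower semicontinuous on
$L^2(V)$. So the same inequality holds for $u$. As $I$ is arbitrary, this proves
\eqref{VI}.
\end{proof}

\section{Identification with the optimal stopping problem}

In this section $\psi$ is continuous and nonnegative on $[0,T]\times\bar\O$. The
definitions \eqref{G} and \eqref{iteration} and the identity \eqref{fixed} make sense
in $[0,\infty]$ for any such payoff and any $\lambda>0$. The two propositions below
are purely probabilistic.

\subsection{Convergence of the penalized prices}

We use the existence of the Snell envelope in the following form (see \cite{EK} or
\cite[Appendix D]{KS}). If $(\psi_s)_{t\le s\le T}$ is a nonnegative continuous
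adapted process with $\sup_{\tau\in\T_{t,T}}\E\psi_\tau<\infty$, then it is dominated
by a right-continuous supermartingale $S$ such that
$\E S_t=\sup_{\tau\in\T_{t,T}}\E\psi_\tau$.

\begin{proposition}\label{prop:limit}
At every point of $[0,T]\times\bar\O$, we have $u_\lambda\le u^*$ and
$\lim_{\lambda\to\infty}u_\lambda=u^*$.
\end{proposition}

\begin{proof}
Fix $(t,z)$, and write $\E=\E_{t,z}$ and $\psi_s=\psi(s,Z_s)$. For $\tau\in\T_{t,T}$
and $\ell\ge0$, consider the stopping time
\[
\tau(\ell)=T\wedge\inf\{s\ge\tau:\Lambda_s-\Lambda_\tau\ge\ell\}.
\]
It satisfies $\tau\le\tau(\ell)\le\tau+\ell/\lambda$. For a nonnegative measurable
process $\Gamma$, the change of variable $\ell=\Lambda_r-\Lambda_\tau$ gives
\[
J_\tau(\Gamma):=e^{\Lambda_\tau-\Lambda_T}\Gamma_T
+\int_\tau^T\Gamma_r\,e^{\Lambda_\tau-\Lambda_r}\,d\Lambda_r
=\int_0^\infty\Gamma_{\tau(\ell)}\,e^{-\ell}\,d\ell .
\]
If $h(T,\cdot)=\psi(T,\cdot)$, the Markov property shows that, for each $s\in[t,T]$,
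\begin{equation}\label{markov}
G_\lambda h(s,Z_s)=\E\big[J_s\big(h(\cdot,Z_\cdot)\big)\,\big|\,\F_s\big]
\quad\text{a.s.}
\end{equation}
This applies to $h=h_k\vee\psi$ and to $h=u_\lambda\vee\psi$.

\smallskip\noindent\emph{Upper bound.}
We may assume that $u^*(t,z)<\infty$. Let $S$ be the Snell envelope of $(\psi_s)$.
Suppose that $h_k(s,Z_s)\le S_s$ a.s.\ for each $s$, which is true for $k=0$. By
\eqref{markov}, Fubini's theorem and optional sampling,
\[
h_{k+1}(s,Z_s)\le\E[J_s(S)\,|\,\F_s]
=\int_0^\infty\E[S_{s(\ell)}\,|\,\F_s]\,e^{-\ell}\,d\ell\le S_s .
\]
So the bound holds for every $k$, and $u_\lambda(t,z)\le\E S_t=u^*(t,z)$.

\smallskip\noindent\emph{Lower bound.}
We claim that, for every $\tau\in\T_{t,T}$,
\begin{equation}\label{lower}
u_\lambda(t,z)\ge\E\int_0^\infty\psi_{\tau(\ell)}\,e^{-\ell}\,d\ell .
\end{equation}
We may assume that $u_\lambda(t,z)<\infty$. Let
$\Gamma_s=(u_\lambda\vee\psi)(s,Z_s)$, so that $\E J_t(\Gamma)=u_\lambda(t,z)$ by
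\eqref{fixed}. Let $M$ be a right-continuous version of the martingale
$\E[J_t(\Gamma)\,|\,\F_s]$, and set
\[
U_s=e^{\Lambda_s}\Big(M_s-\int_t^s\Gamma_r\,e^{-\Lambda_r}\,d\Lambda_r\Big).
\]
By optional sampling, $U_\tau=\E[J_\tau(\Gamma)\,|\,\F_\tau]\ge0$ for every
$\tau\in\T_{t,T}$. In particular, \eqref{fixed} and \eqref{markov} give
$U_s=u_\lambda(s,Z_s)\le\Gamma_s$ a.s.\ for each $s$. Since
\[
dU_s=e^{\Lambda_s}\,dM_s-(\Gamma_s-U_s)\,d\Lambda_s,
\]
the process $U$ is a nonnegative local supermartingale, hence a supermartingale.
Thus $u_\lambda(t,z)=\E U_t\ge\E U_\tau=\E J_\tau(\Gamma)$, which implies
\eqref{lower}.

As $\lambda\to\infty$, we have $\tau(\ell)\to\tau$, and the paths of $(\psi_s)$ are
continuous. Fatou's lemma in \eqref{lower} gives
$\liminf u_\lambda(t,z)\ge\E\psi_\tau$. It remains to take the supremum over $\tau$.
\end{proof}

\subsection{Continuity of the price}

\begin{proposition}\label{prop:cont}
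If $\psi$ satisfies \eqref{growth}, then $u^*$ is finite and continuous on
$[0,T]\times\bar\O$.
\end{proposition}

\begin{proof}
The functions $u_\lambda$ depend only on the law of $Z$. By Proposition
\ref{prop:limit} the same is true of $u^*$, so we may shift the starting time to $0$.
If $Z^z=(X^z,Y^z)$ denotes the solution of \eqref{sde} with $Z^z_0=z$, then
\begin{equation}\label{hom}
u^*(t,z)=\sup_{\tau\in\T_{0,T}}\E\,\psi\big(t+\tau_t,Z^z_{\tau_t}\big),
\qquad\tau_t:=\tau\wedge(T-t).
\end{equation}

\smallskip\noindent\emph{Step 1: $\psi$ is bounded and Lipschitz.}
Let $z=(x,y)$ and $z'=(x',y')$ with, say, $y\ge y'$. The process
$\Delta=Y^z-Y^{z'}$ is nonnegative and has drift $-\kappa\Delta$. It is therefore a
supermartingale, and $\E\Delta_\tau\le y-y'$ for all $\tau\in\T_{0,T}$. Since
$(\sqrt{Y^z}-\sqrt{Y^{z'}})^2\le\Delta$, It\^o's isometry gives
\begin{equation}\label{flow}
\E|Z^z_\tau-Z^{z'}_\tau|\le|x-x'|+\Big(1+\frac T2\Big)|y-y'|+\sqrt{T|y-y'|}.
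\end{equation}
If $t\le t'$, the interval $(\tau_{t'},\tau_t]$ is contained in $[T-t',T-t]$. Since
$\E Y^z_s\le y+\theta$, equation \eqref{sde} and It\^o's isometry give
\[
\E|Z^z_{\tau_t}-Z^z_{\tau_{t'}}|\le C(1+y)\sqrt{t'-t}.
\]
Both bounds are uniform in $\tau$, so \eqref{hom} is continuous in $(t,z)$.

\smallskip\noindent\emph{Step 2: the general case.}
Let $R=1+x^2+y^2$ and $\Theta=(1+e^x)R+e^{2\kappa y/\sigma^2}$. We have $\L R\le CR$
and $\L e^{2\kappa y/\sigma^2}=\kappa\beta\,e^{2\kappa y/\sigma^2}$. Moreover,
\[
\L(e^xR)=e^x\Big(\L R+\frac{\rho\kappa\theta}{\sigma}R
+y(\partial_xR+\rho\sigma\partial_yR)\Big)\le Ce^xR .
\]
So $\L\Theta\le C\Theta$, and $e^{-Cs}\Theta(Z^z_s)$ is a nonnegative local
supermartingale. Hence $\E\Theta(Z^z_\tau)\le e^{CT}\Theta(z)$ for all
$\tau\in\T_{0,T}$.

By \eqref{growth} and $L<2\kappa/\sigma^2$, the continuous function $\psi/\Theta$
tends to $0$ as $|z|\to\infty$, uniformly in $t$. It is therefore a uniform limit of
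nonnegative Lipschitz functions $\chi_n$ with compact support in
$[0,T]\times\bar\O$. By Step 1, the prices $u_n^*$ of the payoffs $\chi_n\Theta$ are
continuous. By \eqref{hom},
\[
|u^*(t,z)-u_n^*(t,z)|\le e^{CT}\Theta(z)\,\|\psi/\Theta-\chi_n\|_\infty .
\]
So $u^*$ is a locally uniform limit of continuous functions.
\end{proof}

\subsection{Proof of Theorem \ref{thm:id}}

By \eqref{ae}, the solution $u$ of \eqref{VI} is the almost everywhere limit of the
sequence $(u_{\lambda_n})$. By Proposition \ref{prop:limit}, this sequence converges
to $u^*$ everywhere. Hence $u=u^*$ a.e.

Under \eqref{growth}, $u^*$ is continuous by Proposition \ref{prop:cont}. Given
$t\in[0,T]$, choose times $t_n\to t$ such that $u(t_n)=u^*(t_n,\cdot)$ a.e. These
functions converge to $u(t)$ in $H$ and to $u^*(t,\cdot)$ pointwise, so
$u(t)=u^*(t,\cdot)$ in $H$.\qed

\end{document}
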